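\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\iO}{\int_\Omega}
\newcommand{\ui}{u_{\infty}}
\newcommand{\vi}{v_{\infty}}
\newcommand{\wi}{w_{\infty}}
\newcommand{\ci}{c_{\infty}}
\newcommand{\cii}{c_{i,\infty}}

\title{A pointwise proof of exponential decay towards equilibrium\\ for a reversible reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fellner and Laamri proved that solutions of the mass action reaction-diffusion system for $\alpha\,\mathcal U+\beta\,\mathcal V\rightleftharpoons\gamma\,\mathcal W$, with arbitrary real $\alpha,\beta,\gamma\ge1$, converge exponentially to equilibrium at a computable rate.

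We give a short proof of this theorem, with a closed formula for the rate. The entropy entropy-dissipation estimate follows from the logarithmic Sobolev inequality and one pointwise inequality, which is proved by comparing signs. We also include a brief proof of their second theorem, on global classical solutions, under the same condition on the diffusion coefficients.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be open and connected. For real exponents $\alpha,\beta,\gamma\ge1$ and diffusion coefficients $d_1,d_2,d_3>0$, we study non-negative solutions $c=(c_1,c_2,c_3)=(u,v,w)$ of
\begin{equation}\label{sys}
\begin{aligned}
\pa_t u-d_1\Delta u&=-\alpha\,(u^\alpha v^\beta-w^\gamma),\\
\pa_t v-d_2\Delta v&=-\beta\,(u^\alpha v^\beta-w^\gamma),\\
\pa_t w-d_3\Delta w&=\gamma\,(u^\alpha v^\beta-w^\gamma),
\end{aligned}
\end{equation}
with homogeneous Neumann conditions and initial datum $c_0\ge0$. Following Fellner and Laamri \cite{FL}, we normalise $|\Omega|$ and the two rate constants to one. Other rate constants are covered by Remark \ref{general}.

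The initial datum fixes two conserved masses, which we take to be positive:
\begin{equation}\label{mass}
\iO(\gamma u+\alpha w)\,dx=M_1,\qquad \iO(\gamma v+\beta w)\,dx=M_2 .
\end{equation}
The constant non-negative states with these masses form a segment. As $w$ increases along it, $u^\alpha v^\beta-w^\gamma$ decreases strictly from a positive to a negative value. The segment therefore contains exactly one equilibrium $\ci=(\ui,\vi,\wi)$. Its components are positive and satisfy
\begin{equation}\label{equi}
\ui^\alpha\vi^\beta=\wi^\gamma .
\end{equation}

The entropy and its dissipation are
\[
E(c)=\sum_{i=1}^3\iO c_i(\ln c_i-1)\,dx,\qquad
D(c)=4\sum_{i=1}^3d_i\iO|\nabla\sqrt{c_i}|^2\,dx+\iO R(c)\,dx,
\]
where
\[
R(c)=(u^\alpha v^\beta-w^\gamma)\ln\frac{u^\alpha v^\beta}{w^\gamma}.
\]
As usual, $R=0$ if both monomials vanish, $R=+\infty$ if just one does, and $D=+\infty$ unless all $\sqrt{c_i}$ belong to $H^1(\Omega)$. For the decay theorem, the only property of the domain we need is the logarithmic Sobolev inequality
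\begin{equation}\label{LSI}
\iO\varphi^2\ln\frac{\varphi^2}{\|\varphi\|_{L^2(\Omega)}^2}\,dx\le L\iO|\nabla\varphi|^2\,dx,\qquad \varphi\in H^1(\Omega),
\end{equation}
which is also a hypothesis in \cite{FL}. With $M=\max\{M_1,M_2\}$ and $d=\min_i d_i$, set
\begin{equation}\label{K}
A=4M\Bigl(\frac{\alpha^2}{\ui}+\frac{\beta^2}{\vi}+\frac{\gamma^2}{\wi}\Bigr),\qquad
K=\min\Bigl\{\frac{4d}{(1+2A)L},\ \frac{\wi^{\gamma-1}}{A}\Bigr\}.
\end{equation}

Our main purpose is a simple proof of \cite[Theorem 1.1]{FL}, which we state with these constants.

\begin{The}\label{decay}
Assume \eqref{LSI}. Let $c$ be a non-negative classical, weak or renormalised solution of \eqref{sys} on $[0,T)$, $T\le+\infty$, whose initial datum has finite entropy and masses $M_1,M_2>0$. Suppose that
\begin{itemize}
\item[i)] $c(t)$ satisfies \eqref{mass} for a.e.\ $t$;
\item[ii)] for a.e.\ $t\in(0,T)$, the inequality
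\[
E(c(t))+\int_s^tD(c(\tau))\,d\tau\le E(c(s))
\]
holds for $s=0$ and for a.e.\ $s\in(0,t)$.
\end{itemize}
Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{res}
\Bigl(\sum_{i=1}^3\|c_i(t)-\cii\|_{L^1(\Omega)}\Bigr)^2\le 12M\,\bigl(E(c_0)-E(\ci)\bigr)\,e^{-Kt}.
\end{equation}
\end{The}

\begin{Rem}
The statement in \cite{FL} omits the square on the left of \eqref{res}. This is a misprint: the proof there, which ends with \cite[Proposition 4.1]{FL}, gives squared norms, as does the later statement in \cite{FT17}. Without the square, no constant depending only on the parameters would work. Indeed, the constant datum $\ci+\varepsilon(\alpha,\beta,-\gamma)$ is at distance of order $\varepsilon$ from $\ci$, while its relative entropy is $O(\varepsilon^2)$. In ii) we have spelled out the case $s=0$, which is used in \cite{FL} as well.
\end{Rem}

\begin{Rem}
The rate can be bounded without solving \eqref{equi}. Put
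\[
\mu=\min\Bigl\{\frac{M_1}{\alpha+\gamma},\frac{M_2}{\beta+\gamma}\Bigr\},\qquad \rho=\min\{\mu^\gamma,\mu^{\alpha+\beta}\}.
\]
By \eqref{mass}, either $\wi\ge\mu$ or both $\ui,\vi\ge\mu$, so the two sides of \eqref{equi} are at least $\rho$. Since $\ui,\vi\le M$, we get
\[
\ui,\vi\ge\rho\,M^{1-\alpha-\beta},\qquad \wi\ge\rho^{1/\gamma}.
\]
The formula for $K$ is non-decreasing in $\ui,\vi,\wi$. Inserting these bounds therefore gives a rate in terms of $\alpha,\beta,\gamma,d,M_1,M_2$ and $L$ alone.
\end{Rem}

The substance of Theorem \ref{decay} is the entropy entropy-dissipation estimate
\[
D(c)\ge K\bigl(E(c)-E(\ci)\bigr)
\]
for all non-negative functions satisfying \eqref{mass}. There are three established routes to such estimates; see \cite{Mie} for a comparison.

The first is the compactness argument of Glitzky, Gr\"oger and H\"unlich \cite{GGH}, which gives no value for $K$. The second is the convexification method of Mielke, Haskovec and Markowich \cite{MHM}, extended in \cite{DFT}. It covers general networks, but expresses $K$ through a convex envelope, which has been estimated explicitly in special cases such as $2\,\mathcal U\rightleftharpoons\mathcal W$.

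The third route, begun by Desvillettes and Fellner \cite{DF06,DF08,DF14}, is the one taken in \cite{FL}. One proves an inequality for constant states, and then compares the reaction term of a function with the reaction term of its averages. In \cite{FL} this comparison requires expanding the monomials where the fluctuations are bounded, applying Chebyshev's inequality elsewhere, and treating small averages separately. The method was developed further by Fellner and Tang \cite{FT17,FT18}; see also \cite{PSZ,DPT}.

Our proof needs neither a convex envelope nor this comparison, because the reaction term is never evaluated at the averages. Fix a point $x$. If some concentration $c_i(x)$ and its average lie on opposite sides of equilibrium, then $c_i(x)$ is far from that average, and diffusion accounts for this. If not, the monomials $u^\alpha v^\beta$ and $w^\gamma$ lie on opposite sides of their common equilibrium value, so they cannot cancel in $R(c(x))$. This alternative is Lemma \ref{point}, which replaces both \cite[Lemma 3.1]{FL} and \cite[Lemma 3.2]{FL}.

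Several ingredients are borrowed. Splitting the entropy at the averages and applying \eqref{LSI} is standard \cite{DF14,MHM,FL}, and so is the passage to $L^1$ decay. The sign pattern imposed by \eqref{mass} is used for constant states in the proof of \cite[Lemma 3.1]{FL}. Estimating the sum of an entropy density and the reaction term under the integral is the starting point of \cite{MHM}. What appears to be new is the use of the sign pattern at each point of $\Omega$, although the values $c(x)$ obey no conservation law.
\medskip

For completeness we also prove \cite[Theorem 1.2]{FL}. The number $\Lambda_p<\infty$ below is the maximal regularity constant defined in \eqref{maxreg}. It depends only on $p$ and $\Omega$.

\begin{The}\label{exist}
Let $\Omega$ be bounded, with boundary of class $C^{2+\varepsilon}$ for some $\varepsilon>0$, and put $r=\min\{\gamma,\alpha+\beta\}$. Suppose that, for $i=1$ or $i=2$,
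\begin{equation}\label{close}
\Lambda_p\,|d_i-d_3|<d_i+d_3\quad\text{for some $p\ge2$ with } p>\tfrac{N+2}{2}(r-1).
\end{equation}
Then \eqref{sys} has a global classical solution for every non-negative $c_0\in L^\infty(\Omega)^3$.
\end{The}

Condition \eqref{close} is the smallness condition on $|d_i-d_3|$ from the proof in \cite{FL}, where $\Lambda_p/\kappa$ is denoted by $C_{\kappa,p'}$.

Section \ref{sec:ex} proves Theorem \ref{exist} and is not used afterwards. Section \ref{sec:eed} contains the entropy entropy-dissipation estimate, and Section \ref{sec:conv} deduces Theorem \ref{decay} from it.

\section{Existence theory}\label{sec:ex}

Before \cite{FL}, global classical solutions were known, among other cases, for $\gamma=1$ \cite{Feng}, and for $\alpha+\beta<\gamma$ or $d_3\in\{d_1,d_2\}$ \cite{Laa}; see also the survey \cite{P}. We use the same duality estimates as \cite{FL}, which come from \cite{CDF} and \cite[Lemma 3.4]{P}; compare also \cite[Remark 2.1]{FL}. Our only change is to replace the iteration over exponents by a standard absorption argument.

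In this section $\Omega_\tau=(0,\tau)\times\Omega$, the norm of $L^q(\Omega_\tau)$ is $\|\cdot\|_q$, and $q'$ is the conjugate exponent. All equations carry homogeneous Neumann conditions. We rely on three classical facts.
\begin{enumerate}
\item \emph{Local theory} \cite{R,P}. Bounded non-negative data generate a unique non-negative classical solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then it is unbounded on $\Omega_{T_{\max}}$.
\item \emph{Maximal regularity} \cite{Lam}. For $2\le q<\infty$ there is a smallest constant $\Lambda_q<\infty$ such that, for all $\kappa,\tau>0$, the solution of $\pa_t\varphi+\kappa\Delta\varphi=f$, $\varphi(\tau)=0$, satisfies
\begin{equation}\label{maxreg}
\kappa\|\Delta\varphi\|_{q'}\le\Lambda_q\|f\|_{q'} .
\end{equation}
\item \emph{Smoothing.} If $y\ge0$ and $\pa_ty-\kappa\Delta y\le f$, then for $s,q\in[1,\infty]$,
\begin{equation}\label{smooth}
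\|y\|_q\le C\bigl(\|y(0)\|_{L^\infty(\Omega)}+\|f\|_s\bigr)\quad\text{if}\quad\frac1s-\frac1q<\frac2{N+2},
\end{equation}
with $C$ bounded for bounded $\tau$. This follows from Duhamel's formula, Young's convolution inequality in time, and the bound $C(1+t^{-\frac N2(\frac1s-\frac1q)})$ for the heat semigroup from $L^s(\Omega)$ to $L^q(\Omega)$, $s\le q$ \cite{Dav}.
\end{enumerate}

\begin{proof}[\bf Proof of Theorem \ref{exist}]
By symmetry, let \eqref{close} hold with $i=1$. Suppose that $T_{\max}<\infty$. Restarting at a positive time, we may assume that the solution is regular up to $t=0$. All constants $C$ below are independent of $\tau<T_{\max}$.

Let $\pa_tz-\kappa\Delta z=\Delta g$, where $z$ and $g$ are linear combinations of $u,v,w$. Testing with the function $\varphi$ from \eqref{maxreg} gives
\[
\int_{\Omega_\tau}zf=-\iO z(0)\varphi(0)-\int_{\Omega_\tau}g\,\Delta\varphi .
\]
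The heat semigroup is contractive, so $\|\varphi(0)\|_{L^{q'}(\Omega)}\le\tau^{1/q}\|f\|_{q'}$. By duality,
\begin{equation}\label{dual}
\|z\|_q\le C+\frac{\Lambda_q}{\kappa}\|g\|_q,\qquad 2\le q<\infty.
\end{equation}

The functions $(y_1,y_2,y_3)=(u/\alpha,v/\beta,-w/\gamma)$ satisfy
$(\pa_t-d_j\Delta)(y_j-y_i)=(d_j-d_i)\Delta y_i$.
By \eqref{dual}, each component therefore controls the sum $S=u+v+w$:
\begin{equation}\label{compare}
\|S\|_q\le C(1+\|c_i\|_q),\qquad i=1,2,3,\quad 2\le q<\infty.
\end{equation}
Next apply \eqref{dual} with $q=p$ and
\[
z=\gamma u+\alpha w,\qquad \kappa=\tfrac12(d_1+d_3),\qquad g=\tfrac12(d_1-d_3)(\gamma u-\alpha w).
\]
Since $|g|\le\frac12|d_1-d_3|\,z$, condition \eqref{close} gives $\|z\|_p\le C$. Hence $\|S\|_p\le C$ by \eqref{compare}.

Fix $q>\frac{N+2}2\max\{\gamma,\alpha+\beta\}$, so that $q>3$. Choose $\theta\in(0,1)$ with $\frac{r-\theta}p<\frac2{N+2}$, and define $s>1$ by $\frac1s=\frac\theta q+\frac{r-\theta}p$. In \eqref{sys}, the right-hand side for $u$ (if $r=\gamma$) or for $w$ (if $r=\alpha+\beta$) is at most $CS^r$. So \eqref{compare}, \eqref{smooth} and H\"older's inequality yield
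\[
\|S\|_q\le C(1+\|S^r\|_s)\le C\bigl(1+\|S\|_q^\theta\,\|S\|_p^{r-\theta}\bigr).
\]
As $\|S\|_q$ is finite and $\theta<1$, we obtain $\|S\|_q\le C$. All right-hand sides in \eqref{sys} are now bounded in a Lebesgue space of exponent larger than $\frac{N+2}2$. Thus \eqref{smooth} gives $\|S\|_\infty\le C$, contradicting $T_{\max}<\infty$.
\end{proof}

\section{Entropy entropy-dissipation estimate}\label{sec:eed}

We first prove the pointwise inequality, and then integrate it.
\medskip

\noindent\textbf{Notation.} For $s,a>0$ let $h(s|a)=s\ln(s/a)-s+a$. Set $h(0|a)=a$ for $a\ge0$ and $h(s|0)=+\infty$ for $s>0$. For vectors, $h$ denotes the sum over the components. The inequality $\ln y\le y-1$ gives $2(1-\sqrt{a/s})\le\ln(s/a)\le s/a-1$, that is,
\begin{equation}\label{h}
(\sqrt s-\sqrt a)^2\le h(s|a)\le\frac{(s-a)^2}{a}.
\end{equation}
Both bounds remain true for $s=0$, and the lower one also for $a=0$. In particular,
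\begin{equation}\label{R}
R(c)=h(u^\alpha v^\beta|w^\gamma)+h(w^\gamma|u^\alpha v^\beta)\ge2\bigl(\sqrt{u^\alpha v^\beta}-\sqrt{w^\gamma}\bigr)^2 .
\end{equation}
If a function $c\ge0$ satisfies \eqref{mass}, then its average $m=\iO c\,dx$ lies in $[0,M]^3$, as does $\ci$, and
\begin{equation}\label{xi}
m-\ci=\xi\,(\alpha,\beta,-\gamma)\qquad\text{for some }\xi\in\R .
\end{equation}

\begin{Lem}\label{point}
Let $m\in[0,\infty)^3$ satisfy \eqref{xi}, and let $\delta=\min_i|\sqrt{m_i}-\sqrt{\cii}|$. Then every vector $c=(u,v,w)\in[0,\infty)^3$ satisfies
\[
\delta^2\le2\,h(c|m)+\wi^{1-\gamma}R(c).
\]
\end{Lem}

\begin{proof}[\bf Proof of Lemma \ref{point}]
If, for some $i$, the number $\cii$ lies in the closed interval between $c_i$ and $m_i$, then $\delta^2\le(\sqrt{c_i}-\sqrt{m_i})^2\le h(c|m)$ by \eqref{h}.

Otherwise the components of $c-\ci$ have the same signs as those of $m-\ci$, namely $(+,+,-)$ or $(-,-,+)$. For the first pattern, \eqref{equi} and $\gamma\ge1$ give
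\begin{equation}\label{chain}
w^\gamma\le\wi^{\gamma-1}w\le\wi^\gamma\le u^\alpha v^\beta .
\end{equation}
For the second, all three inequalities are reversed. In either case the two inner terms lie between the two outer ones, so \eqref{R} implies $R(c)\ge2\wi^{\gamma-1}(\sqrt w-\sqrt{\wi})^2$. Hence
\[
\delta^2\le2(\sqrt{m_3}-\sqrt w)^2+2(\sqrt w-\sqrt{\wi})^2\le2\,h(c|m)+\wi^{1-\gamma}R(c).\qedhere
\]
\end{proof}

\begin{Pro}\label{EED}
Assume \eqref{LSI}, and let $K$ be given by \eqref{K}. Every measurable $c:\Omega\to[0,\infty)^3$ with the masses \eqref{mass} satisfies
\[
D(c)\ge K\bigl(E(c)-E(\ci)\bigr).
\]
\end{Pro}

\begin{proof}[\bf Proof of Proposition \ref{EED}]
Let $m$ be the average of $c$. By \eqref{xi} and \eqref{equi}, we have $\sum_i(m_i-\cii)\ln\cii=0$. Writing out the definitions of $E$ and $h$ then gives
\begin{equation}\label{split}
E(c)-E(\ci)=\iO h(c|\ci)\,dx=\iO h(c|m)\,dx+h(m|\ci).
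\end{equation}
(If $m_i=0$, then $c_i=0$ and $h(c_i|m_i)=0$ almost everywhere.)

Since $\alpha,\beta,\gamma\ge1$, we have $|\xi|\le|m_i-\cii|\le2\sqrt M\,|\sqrt{m_i}-\sqrt{\cii}|$ for every $i$. Thus $\xi^2\le4M\delta^2$, and the upper bound in \eqref{h} yields
\[
h(m|\ci)\le\Bigl(\frac{\alpha^2}{\ui}+\frac{\beta^2}{\vi}+\frac{\gamma^2}{\wi}\Bigr)\xi^2\le A\,\delta^2 .
\]
Now apply Lemma \ref{point} to $c(x)$ and integrate over $\Omega$. With \eqref{split}, this gives
\[
E(c)-E(\ci)\le(1+2A)\iO h(c|m)\,dx+A\,\wi^{1-\gamma}\iO R(c)\,dx .
\]
We may assume $D(c)<\infty$. By \eqref{LSI}, the first integral is at most $L\sum_i\iO|\nabla\sqrt{c_i}|^2\,dx$, so the right-hand side is at most $D(c)/K$.
\end{proof}

\begin{Rem}\label{general}
The argument applies to any single reaction with forward and backward rates $\ell\prod_i a_i^{\alpha_i}$ and $k\prod_j b_j^{\beta_j}$, where $\ell,k>0$, all exponents are at least one, and the two sides are non-empty and share no species. The relative entropy is then $\iO h(c|\ci)\,dx$. Take $w=b_1$ and replace \eqref{chain} by
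\[
\prod_j\Bigl(\frac{b_j}{b_{j,\infty}}\Bigr)^{\beta_j}\le\frac{w}{\wi}\le1\le\prod_i\Bigl(\frac{a_i}{a_{i,\infty}}\Bigr)^{\alpha_i}.
\]
In \eqref{K}, the sum in $A$ runs over all species, $M$ is a bound for all admissible averages, and $\wi^{\gamma-1}$ becomes $k\,\wi^{-1}\prod_jb_{j,\infty}^{\beta_j}$. This recovers the estimate for a single reversible reaction in \cite{FT17}.
\end{Rem}

\section{Estimates of convergence towards equilibrium}\label{sec:conv}

Two standard steps remain: a Csisz\'ar--Kullback type inequality, and Gronwall's argument run backwards in time, as in \cite{FL}.

\begin{Pro}\label{CK}
Every measurable $c:\Omega\to[0,\infty)^3$ with the masses \eqref{mass} satisfies
\[
\Bigl(\sum_{i=1}^3\|c_i-\cii\|_{L^1(\Omega)}\Bigr)^2\le12M\bigl(E(c)-E(\ci)\bigr).
\]
\end{Pro}

\begin{proof}[\bf Proof of Proposition \ref{CK}]
By the Cauchy--Schwarz inequality and \eqref{h},
\begin{align*}
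\|c_i-\cii\|_{L^1(\Omega)}^2&\le\|\sqrt{c_i}+\sqrt{\cii}\|_{L^2(\Omega)}^2\,\|\sqrt{c_i}-\sqrt{\cii}\|_{L^2(\Omega)}^2\\
&\le4M\iO h(c_i|\cii)\,dx .
\end{align*}
Sum over $i$, and use \eqref{split} together with $(x_1+x_2+x_3)^2\le3\sum_ix_i^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{decay}]
Let $\psi(t)=E(c(t))-E(\ci)$. By i), ii) and \eqref{split}, we have $0\le\psi\le\psi(0)$ almost everywhere. Fix a time $t$ at which i) and ii) hold, and define the Lipschitz function
\[
F(s)=\psi(t)+K\int_s^t\psi(\tau)\,d\tau,\qquad 0\le s\le t.
\]
Proposition \ref{EED} and ii) give $F(s)\le\psi(s)$ for $s=0$ and for a.e.\ $s\in(0,t)$. Hence $F'=-K\psi\le-KF$ almost everywhere, and
\[
\psi(t)=F(t)\le e^{-Kt}F(0)\le e^{-Kt}\psi(0).
\]
Proposition \ref{CK}, applied to $c(t)$, now gives \eqref{res}.
\end{proof}

\end{document}
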